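\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\es}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Jantzen filtration of exceptional Lie superalgebras]
{Generalised Jantzen filtration of exceptional Lie superalgebras:
a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

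\begin{abstract}
Let $\fg$ be one of the Lie superalgebras $D(2,1;a)$, $F_4$, $G_3$, and let
$\fp$ be its distinguished maximal parabolic subalgebra. Su and Zhang proved
that the Jantzen filtration of every parabolic Verma module for $\fp$ is its
only Loewy filtration, and that the layers are given by inverse
Kazhdan--Lusztig polynomials. A short self-contained proof is presented, which
covers all three superalgebras and all highest weights at once. The layers are
read off from the positivity of the Jantzen sum formula, and rigidity follows
from an elementary lemma on the radical. No primitive vectors are computed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Su and Zhang \cite{SZ2}
on the Jantzen filtration of parabolic Verma modules over the exceptional Lie
superalgebras.

For a semisimple Lie algebra, Jantzen \cite{J,J1} filtered a Verma module by
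the order of vanishing of a deformed contravariant form, and computed the sum
of the characters of the terms of the filtration. The individual layers lie
much deeper: their semisimplicity and their relation to Kazhdan--Lusztig
polynomials were established geometrically by Beilinson and Bernstein
\cite{BB}. Su and Zhang proved analogous results for the Lie superalgebras of
type I in \cite{SZ1} (see \cite{CCSY} for recent developments), and for the
exceptional ones in \cite{SZ2}, building on their study of
$\mathfrak{osp}_{m|2}$ in \cite{SZ3}.

Let $\fg$ be $D(2,1;a)$, $F_4$ or $G_3$, and let $V(\la)$ be induced from any
finite dimensional simple module of the distinguished maximal parabolic
subalgebra. The main theorem of \cite{SZ2} says that
\begin{enumerate}
\item[(i)] $V(\la)$ has a unique Loewy filtration, namely its Jantzen
filtration;
\item[(ii)] the multiplicities in the layers are the coefficients of the
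inverse Kazhdan--Lusztig polynomials.
\end{enumerate}
These are \cite[Theorems 3.2, 3.3 and 3.5]{SZ2}. We prove them in full as
Theorems \ref{main-1} and \ref{main-2} below.

The original proof, which is the only one we know of, lists the integral
atypical weights of each superalgebra, finds the submodule lattices by
constructing primitive vectors, evaluates the deformed form on these vectors,
and then computes the homology of the simple modules. We replace this by the
following three steps.

(1). Along a string of atypical weights, the Jantzen sum formula becomes a
two-term recursion with undetermined signs. Since the sum is the character of
a module, positivity fixes all the signs but one, which comes from a symmetry
of the string. The recursion and one comparison of growth then give all the
layers (Theorem \ref{structure}).

(2). Reduction modulo the root vector of the lowest root shows that the
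radical of $V(\la)$ is indecomposable unless $\la+\rho$ is orthogonal to that
root (Lemma \ref{indec}). This gives (i).

(3). The inclusions between consecutive terms of the Jantzen filtration induce
zero on homology (Lemma \ref{zero}). Statement (ii) is then a telescoping sum.

We end with a comment on what is borrowed. The sum formula is a special case
of the determinant formula of Oshima and Yamazaki \cite[Theorem 1]{OY}; see
also \cite{J}, \cite{GK} and \cite[Chapter 10]{Mu}. We include a proof,
because the classical argument of \cite{Sh,J,KK} is very short for a maximal
parabolic subalgebra. Jiang \cite{Ji} has recently combined the same formula
with Bernstein degrees to obtain irreducibility criteria, and our comparison
of growth is an elementary use of that invariant. The down moves and Lemma
\ref{roots}, the answer in Theorem \ref{structure}, and the exact sequences
\eqref{syzygy} all go back to \cite{SZ2}, but no result of that paper is
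assumed. We need neither the description of atypical central characters nor
the classification of finite dimensional simple modules.

\section{Exceptional Lie superalgebras}\label{sect:prelim}

This section collects the facts about $\fg$ that will be used; see
\cite{K,Mu}. The ground field is $\C$, and $a\neq0,-1$.

We have $\fg_{\bar0}=\mathfrak{sl}_2\oplus\fs$ and
$\fg_{\bar1}=\C^2\otimes E$, where $\fs$ is semisimple and $E$ is a simple
$\fs$-module with one dimensional weight spaces. Let $\Delta_0$ and $W_0$ be
the root system and Weyl group of $\fs$, let $\Omega$ be the set of nonzero
weights of $E$, and let $d=\dim E$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\fg&\fs&\Delta_0&\Omega&d\\ \hline
D(2,1;a)&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&\pm2\es_1,\ \pm2\es_2
 &\pm\es_1\pm\es_2&4\\
F_4&\mathfrak{so}_7&\pm\es_i,\ \pm\es_i\pm\es_j
 &\frac12(\pm\es_1\pm\es_2\pm\es_3)&8\\
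G_3&G_2&\text{roots of }G_2&\text{short roots}&7
\end{array}
\]
The set $\Omega=-\Omega$ is one $W_0$-orbit. The table will enter only
through two evident properties.
\begin{enumerate}
\item[(R1)] If $\om,\om'\in\Omega$ and $\om'\ne\pm\om$, then
$\om\pm\om'\in\Delta_0$.
\item[(R2)] If $d$ is odd, then $\Omega\subset\Delta_0$. If $d$ is even, then
no element of $\Omega$ is proportional to an element of $\Delta_0$.
\end{enumerate}

Let $\fh$ be the Cartan subalgebra of $\fg$. Let $2\delta$ be the positive
root of the first summand $\mathfrak{sl}_2$, let $h\in\fh$ be its coroot, and
let $f$ be a root vector for $-2\delta$. The eigenvalues of
$\operatorname{ad}h$ define a grading $\fg=\bigoplus_{i=-2}^2\fg_i$, with
\[
\fg_0=\C h\oplus\fs,\qquad \fg_{\bar1}=\fg_{-1}\oplus\fg_1,\qquad
\dim\fg_{\pm1}=d,\qquad \fg_{-2}=\C f.
\]
Put $\fu=\fg_1\oplus\fg_2$ and $\fu^-=\fg_{-1}\oplus\fg_{-2}$. The
\emph{distinguished maximal parabolic subalgebra} is $\fp=\fg_0\oplus\fu$.
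The set $\Delta_1^+$ of roots of $\fg_1$ consists of the isotropic roots
$\delta+\om$ with $\om\in\Omega$, together with $\delta$ when $d$ is odd. The
invariant form satisfies $(\delta,\delta)\neq0$ and
$(\nu,\delta)=\nu(h)(\delta,\delta)$ for all $\nu\in\fh^*$.

The Weyl vector is $\rho=\rho_\fs+(1-\frac d2)\delta$, and
$w\cdot\la=w(\la+\rho)-\rho$. Let $\sigma$ be the reflection in $\delta$; it
commutes with $W_0$. We set
\begin{equation}\label{x}
x(\la)=(\la+\rho)(h)=\la(h)+1-\tfrac d2,\qquad
\la^\sigma=\sigma\cdot\la=\la-2x(\la)\delta .
\end{equation}
The function $x$ is invariant under the dot action of $W_0$, and
$x(\la^\sigma)=-x(\la)$.

Let $P_0$ (resp.\ $P_0^+$) be the set of $\la\in\fh^*$ which are integral
(resp.\ dominant integral) for $\fs$, with $\la(h)\in\C$ arbitrary. We call
$\la\in P_0$ \emph{integral} if also $\la(h)\in\Z$. Equivalently, $2x(\la)$ is
an integer congruent to $d$ modulo $2$.

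\section{Generalised Jantzen filtration}

\subsection{Parabolic Verma modules}

For $\la\in P_0^+$, let $L^0(\la)$ be the finite dimensional simple
$\fp$-module of highest weight $\la$. The module
$V(\la)=U(\fg)\otimes_{U(\fp)}L^0(\la)$ has finite length and a unique simple
quotient $L(\la)$. Its $\Z_2$-grading is determined, up to a global shift, by
the eigenvalues of $h$, and we ignore this shift. By the PBW theorem $V(\la)$
is free over $U(\fu^-)$, so $f$ acts injectively on it. Every proper submodule
misses the top $h$-eigenspace $L^0(\la)$, so
\begin{equation}\label{radical}
\rad V(\la)\subset\fu^-V(\la).
\end{equation}
Writing $[M]$ for the character of a module $M$, we have
\begin{equation}\label{char}
[V(\la)]=[L^0(\la)]\,
\frac{\prod_{\ga\in\Delta_1^+}(1+e^{-\ga})}{1-e^{-2\delta}} .
\end{equation}

A \emph{Loewy filtration} is a shortest filtration with semisimple layers.
Every such filtration lies between the radical and socle filtrations. Hence it
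is unique exactly when these two agree, and the module is then called
\emph{rigid}.

\subsection{The filtration and the main theorems}

Let $\tau$ be the anti-involution of the associative algebra $U(\fg)$ which
fixes $\fh$ pointwise and interchanges the positive and negative Chevalley
generators. Over $\C[[t]]$, the parabolic Verma module of highest weight
$\la+t\delta$ has a unique symmetric form $\langle\ ,\ \rangle$ which is
contravariant with respect to $\tau$ and takes the value $1$ on the highest
weight vector. It is nondegenerate, as the proof of Proposition \ref{sum} will
also show. Consider the vectors whose pairings with all vectors are divisible
by $t^i$, and let $V^i(\la)\subset V(\la)$ be their image modulo $t$. This
defines the \emph{Jantzen filtration}
\[
V(\la)=V^0(\la)\supset V^1(\la)\supset V^2(\la)\supset\cdots
\]
of \cite{SZ1,SZ2}, with layers $V_i(\la)=V^i(\la)/V^{i+1}(\la)$. (For $F_4$
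our $\delta$ is half of the one in \cite{SZ2}, which only rescales $t$.) Put
\[
S(\la)=\sum_{i\ge1}[V^i(\la)]=\sum_{i\ge1}i\,[V_i(\la)].
\]
Diagonalising the form on each weight space gives the standard properties
below; see \cite[Chapter 5]{H}.
\begin{enumerate}
\item[(J1)] $V^1(\la)=\rad V(\la)$, and $V^i(\la)=0$ for large $i$.
\item[(J2)] Each $V_i(\la)$ has a nondegenerate contravariant form.
\item[(J3)] The coefficient of $e^\nu$ in $S(\la)$ is the order of vanishing
at $t=0$ of the Gram determinant on the weight space of weight $\nu+t\delta$.
\end{enumerate}

\begin{theorem}[Su--Zhang]\label{main-1}
For every $\la\in P_0^+$, the module $V(\la)$ is rigid, and its Loewy
filtration is the Jantzen filtration.
\end{theorem}

The proof is given in Section \ref{sect:rigid}.

Write $H_j(M)=H_j(\fu^-,M)$. For all modules considered here this is a
semisimple $\fg_0$-module. For $\la,\mu\in P_0^+$, the \emph{Kazhdan--Lusztig
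polynomials} and the \emph{Jantzen polynomials} are
\[
p_{\la\mu}(q)=\sum_{j\ge0}(-q)^j[H_j(L(\la)):L^0(\mu)],\qquad
J_{\la\mu}(q)=\sum_{i\ge0}q^i[V_i(\la):L(\mu)].
\]
Both matrices are unitriangular for the usual partial order on weights, whose
intervals are finite. The entries $a_{\la\mu}(q)$ of the inverse of
$(p_{\la\mu}(q))$ are the \emph{inverse Kazhdan--Lusztig polynomials}.

\begin{theorem}[Su--Zhang]\label{main-2}
We have $J_{\la\mu}(q)=a_{\la\mu}(q)$ for all $\la,\mu\in P_0^+$.
\end{theorem}

The proof is given in Section \ref{sect:KL}.

\section{Strings of atypical weights}

A weight $\la\in P_0$ is \emph{regular} if $(\la+\rho,\alpha)\neq0$ for all
$\alpha\in\Delta_0$. It then has a unique dot conjugate $\la^+\in P_0^+$ under
$W_0$. An \emph{atypical root} of $\la$ is an isotropic $\ga\in\Delta_1^+$
with $(\la+\rho,\ga)=0$, and $\la$ is \emph{atypical} if it has one. For
$\ga=\delta+\om$ we write $\bar\ga=\delta-\om$.

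\begin{lemma}\label{roots}
Let $\la$ be regular with an atypical root $\ga$. If $x(\la)\neq0$, it has no
other atypical root. If $x(\la)=0$, then $\la$ is integral and its atypical
roots are $\ga$ and $\bar\ga$.
\end{lemma}

\begin{proof}
Let $\ga=\delta+\om$. If $\delta+\om'$ is another atypical root, then
$\la+\rho$ is orthogonal to $\om-\om'$, so $\om'=-\om$ by (R1). Since
$\ga+\bar\ga=2\delta$, the root $\bar\ga$ is atypical exactly when $x(\la)=0$.
In that case $\la+\rho$ is orthogonal to $\om$. Hence $d$ is even by (R2), and
$\la$ is integral.
\end{proof}

\begin{definition}
Let $\la\in P_0^+$ have an atypical root $\ga$. The \emph{string} of
$(\la,\ga)$ is the set of weights $(\la+n\ga)^+$, for those $n\in\Z$ with
$\la+n\ga$ regular, ordered by $n$. The member immediately below $\la$ is the
\emph{down move} $\check\la_\ga$.
\end{definition}

Only finitely many $n$ are omitted, since $\la$ is regular. Each member
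$w\cdot(\la+n\ga)$ comes with the atypical root $w\ga$, and this pair defines
the same string. The value of $x$ on this member is $x(\la)+n$. Either all
members of a string are integral or none is.

Call an atypical $\la\in P_0^+$ a \emph{tail weight} if it is not integral, or
if it is integral with $x(\la)<0$. By Lemma \ref{roots} a tail weight has a
single down move $\check\la$, and this is again a tail weight. All other
atypical weights occur among the $\la_k$ of the next lemma.

\begin{lemma}\label{strings}
Let $\la_0,\la_1,\dots$ be the members with $x\ge0$ of an integral string
$\Gamma$, in increasing order, and let $\ga$ be the atypical root that comes
with $\la_0$. The weights $\mu_k=\la_k^\sigma$ are consecutive members of a
string, in decreasing order, and one of the following holds.
\begin{enumerate}
\item[(a)] $x(\la_0)=0$, so $\mu_0=\la_0$. If we write
$\Gamma=(\dots,\nu_2,\nu_1,\la_0,\la_1,\dots)$, then $\nu_1$ and $\mu_1$ are
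the down moves of $\la_0$ along $\ga$ and $\bar\ga$, and $\nu_i\neq\mu_j$ for
all $i,j\ge1$.
\item[(b)] $x(\la_0)>0$ and $\Gamma=(\dots,\mu_1,\mu_0,\la_0,\la_1,\dots)$.
Moreover $\mu_0=w\cdot(\la_0-n\ga)$ with $w\in W_0$ and $\det w=(-1)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ga=\delta+\om$, $x_0=x(\la_0)$ and $\eta=\la_0+\rho-x_0\ga$. Then
$\eta$ is orthogonal to $\delta$ and $\ga$, hence to $\om$. The members of
$\Gamma$ are the weights $(\eta+y\ga-\rho)^+$, whenever defined, with
$y\in x_0+\Z=-x_0+\Z$. As $\sigma(\eta+y\ga)=\eta-y\bar\ga$, the map
$\la\mapsto\la^\sigma$ carries $\Gamma$ onto the string $\Gamma^\sigma$ of
weights $(\eta+y\bar\ga-\rho)^+$ and reverses the order. This proves the first
assertion.

Suppose that $\eta$ is orthogonal to no root in $\Delta_0$. Then $d$ is even
by (R2), so $x_0\in\Z$. Thus $y=0$ gives a member of $\Gamma$, and $x_0=0$. If
$\nu_i=\mu_j$, then $w(\eta+y\ga)=\eta+y\bar\ga$ for some $y<0$ and
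$w\in W_0$. Lemma \ref{roots} gives $w\ga=\bar\ga$. Hence $w\neq1$ fixes
$\eta$, which is impossible. So (a) holds.

Suppose now that $\eta$ is orthogonal to some $\alpha\in\Delta_0$. We claim
that some $w\in W_0$ satisfies
\[
w\eta=\eta,\qquad w\om=-\om,\qquad \det w=(-1)^d .
\]
For odd $d$, take the reflection $s_\om$. For even $d$, put
$\om'=s_\alpha\om$. Then $\om'\neq\om$ because $\la_0$ is regular, and
$\om'\neq-\om$ by (R2). So $\beta=\om+\om'$ lies in $\Delta_0$ by (R1). It is
orthogonal to $\eta$, and $s_\beta\om'=-\om$ because $(\om,\om)=(\om',\om')$.
Thus $w=s_\beta s_\alpha$ will do.

Now $w(\eta+y\ga)=\eta+y\bar\ga$ for all $y$. Hence $\Gamma^\sigma=\Gamma$,
and $y=0$ gives no member. Finally $\mu_0=w\cdot(\la_0-2x_0\ga)$ and
$2x_0\equiv d\pmod 2$. So (b) holds.
\end{proof}

For an integral string we put $L_k=L(\la_k)$ and $C_k=V(\la_k)$, with one
exception: in case (b),
\[
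L_0=L(\la_0)\oplus L(\mu_0),\qquad C_0=V(\la_0)\oplus V(\mu_0).
\]
In case (b) we also put $\nu_k=\mu_k$ for $k\ge1$. In both cases $\mu_k$ and
$\nu_k$ are tail weights for $k\ge1$, with down moves $\mu_{k+1}$ and
$\nu_{k+1}$.

\begin{remark}
Cases (a) and (b) correspond to the sets $P^2_{\rm aty}$ and $P^1_{\rm aty}$
of \cite{SZ2}, and to the blocks of types $A_\infty^\infty$ and $D_\infty$ of
finite dimensional modules in \cite{Ge,Ma}.
\end{remark}

\section{Structure of parabolic Verma modules}

\subsection{The sum formula}

The characters below have unique, possibly infinite, expansions in the
$[L(\mu)]$, and likewise in the $[V(\mu)]$. We write $X\ge0$ if all
coefficients of the $[L(\mu)]$ in $X$ are nonnegative. In particular
$S(\la)\ge0$.

For $\nu\in P_0$, put $\chi(\nu)=\det(w)[V(w\cdot\nu)]$ if
$w\cdot\nu\in P_0^+$ with $w\in W_0$, and $\chi(\nu)=0$ if $\nu$ is not
regular. Weyl's character formula for $\fs$ gives
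$[V(\la)]\sum_{\beta\in B}e^{-\beta}=\sum_{\beta\in B}\chi(\la-\beta)$ for
each finite $W_0$-stable set $B\subset P_0$. For an atypical root $\ga$ of
$\la\in P_0^+$, put
\[
A(\la,\ga)=\sum_{n\ge1}(-1)^{n-1}\chi(\la-n\ga).
\]
If $\check\la_\ga=w\cdot(\la-n\ga)$, then splitting off the first nonzero term
gives
\begin{equation}\label{rec}
A(\la,\ga)=(-1)^{n-1}\det(w)\,
\bigl([V(\check\la_\ga)]-A(\check\la_\ga,w\ga)\bigr).
\end{equation}
Let $\epsilon(\la)=1$ if $\la$ is integral with $x(\la)>0$, and
$\epsilon(\la)=0$ otherwise.

\begin{proposition}\label{sum}
For $\la\in P_0^+$ we have
\[
S(\la)=\epsilon(\la)[V(\la^\sigma)]+\sum_\ga A(\la,\ga),
\]
where $\ga$ runs over the atypical roots of $\la$.
\end{proposition}

\begin{proof}
Identify all the modules $V(\la+z\delta)$, $z\in\C$, with the space
$U(\fu^-)\otimes L^0(\la)$. It has a basis of vectors
$b=f_{\alpha_1}\cdots f_{\alpha_r}\otimes v$, with a PBW monomial in root
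vectors of $\fu^-$ and with $v$ in an orthonormal weight basis of $L^0(\la)$.
Call $|b|=r$ the length of $b$, and let $\wt b$ be its weight at $z=0$.

To apply $e_\alpha=\tau(f_\alpha)\in\fu$ to $b$, commute it to the right. The
parameter $z$ enters only when an iterated bracket of $e_\alpha$ with some of
the factors lies in $\fh$ and acts on $v$. So $e_\alpha$ acts as
$e_\alpha'+z\partial_\alpha$, where $e'_\alpha$ and $\partial_\alpha$ do not
depend on $z$, and $\partial_\alpha$ lowers the length. Modulo still shorter
terms, $\partial_\alpha$ is the super derivative with respect to $f_\alpha$
multiplied by $\delta([e_\alpha,f_\alpha])$. This scalar is nonzero, as
$(\delta,\alpha)\neq0$.

Therefore $\langle b,b'\rangle$ has degree at most $|b|$ in $z$, and for
$|b'|\le|b|$ the coefficient of $z^{|b|}$ is nonzero exactly when $b'=b$.
These coefficients form an invertible triangular matrix on each weight space.
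So the Gram determinant of a weight space has degree $\sum|b|$, summed over
its basis. Counting its zeros by (J3), and using \eqref{char}, we obtain
\begin{align}
\sum_{z\in\C}e^{-z\delta}S(\la+z\delta)
&=\sum_b|b|\,e^{\wt b}\notag\\
&=[V(\la)]\Bigl(\frac{e^{-2\delta}}{1-e^{-2\delta}}
 +\sum_{\ga\in\Delta_1^+}\frac{e^{-\ga}}{1+e^{-\ga}}\Bigr)\notag\\
&=\sum_{n\ge1}\Bigl(\chi(\la-2n\delta)
 +(-1)^{n-1}\sum_{\ga\in\Delta_1^+}\chi(\la-n\ga)\Bigr).\label{total}
\end{align}

Put $c(\nu)=(\nu+\rho,\nu+\rho)$. Up to an additive constant, this is the
eigenvalue of the Casimir element on $V(\nu)$. Together with \eqref{radical},
this shows that $e^{-z\delta}S(\la+z\delta)$ is a combination of the
$[V(\mu)]$ with $\mu(h)\neq\la(h)$ and $c(\mu+z\delta)=c(\la+z\delta)$. For a
given such $\mu$, the last equation is linear in $z$ with slope
$2(\mu-\la,\delta)\neq0$, so it has only one solution. Hence the summand
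$S(\la)$ with $z=0$ consists of exactly those terms $\chi(\la-n\alpha)$ of
\eqref{total} for which $c(\la-n\alpha)=c(\la)$, that is,
\[
2(\la+\rho,\alpha)=n(\alpha,\alpha).
\]
The isotropic roots contribute $\sum_\ga A(\la,\ga)$. The root $2\delta$
contributes $[V(\la^\sigma)]$ if $x(\la)\in\Z_{>0}$. For odd $d$, the root
$\delta$ contributes $(-1)^{2x(\la)-1}[V(\la^\sigma)]$ if
$2x(\la)\in\Z_{>0}$. The last two contributions add up to
$\epsilon(\la)[V(\la^\sigma)]$.
\end{proof}

\subsection{The layers of the Jantzen filtration}

We need a familiar consequence of (J2), which is also used in
\cite{SZ1,SZ2}.

\begin{lemma}\label{ss}
A multiplicity free layer $V_i(\la)$ is semisimple.
\end{lemma}

\begin{proof}
If $N\subset V_i(\la)$ is simple, then $V_i(\la)/N^\perp$ has character $[N]$.
Multiplicity one forces $N\not\subset N^\perp$. So
$V_i(\la)=N\oplus N^\perp$, and we repeat the argument with $N^\perp$.
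\end{proof}

\begin{theorem}\label{structure}
For $\la\in P_0^+$ we have $V_0(\la)=L(\la)$ and $V^3(\la)=0$. The other two
layers are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\la&V_1(\la)&V_2(\la)\\ \hline
\text{typical, }\epsilon(\la)=0&0&0\\
\text{typical, }\epsilon(\la)=1&L(\la^\sigma)&0\\
\text{a tail weight}&L(\check\la)&0\\
\la_0\text{ in case {\rm(a)}}&L(\mu_1)\oplus L(\nu_1)&0\\
\la_0\text{ in case {\rm(b)}}&L(\mu_1)&0\\
\la_k\text{ with }k\ge1&L_{k-1}\oplus L(\mu_{k+1})&L(\mu_k)
\end{array}
\]
\end{theorem}

\begin{proof}
The listed layers are multiplicity free, so by Lemma \ref{ss} it suffices to
find their characters. Whenever $S(\la)$ is multiplicity free, we have
$V^2(\la)=0$ and $[V_1(\la)]=S(\la)$.

(1) \emph{Typical weights.} If $\epsilon(\la)=0$, then $S(\la)=0$ and $V(\la)$
is simple. If $\epsilon(\la)=1$, then $\la^\sigma$ is typical with
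$\epsilon(\la^\sigma)=0$, so $S(\la)=[V(\la^\sigma)]=[L(\la^\sigma)]$.

(2) \emph{Tail weights.} Apply Proposition \ref{sum} to the tail weights $\la$
and $\check\la$. Then \eqref{rec} reads
\[
S(\la)=\pm\bigl([V(\check\la)]-S(\check\la)\bigr)
=\pm\Bigl([L(\check\la)]-\sum_{i\ge2}[V^i(\check\la)]\Bigr).
\]
The module $L(\check\la)$ does not occur in the last sum. Since $S(\la)\ge0$,
the sign is $+$ and that sum vanishes. Thus $S(\la)=[L(\check\la)]$.

It follows that whenever $\check\la_\ga$ is a tail weight, whether or not
$\la$ is one, \eqref{rec} becomes
\begin{equation}\label{rec-tail}
A(\la,\ga)=(-1)^{n-1}\det(w)\,[L(\check\la_\ga)].
\end{equation}

(3) \emph{The weights $\la_k$.} Let $A_k=A(\la_k,\ga_k)$, where $\ga_k$ is the
atypical root that comes with $\la_k$ in the string. Along with the theorem we
prove, by induction on $k\ge0$, that
\begin{equation}\label{ind}
[V(\la_k)]-A_k=[L_k]+[L(\mu_{k+1})].
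\end{equation}

Let $k=0$. In case (a), Proposition \ref{sum} and \eqref{rec-tail} give
$S(\la_0)=\pm[L(\nu_1)]\pm[L(\mu_1)]$, where the first term is $A_0$. As
$\nu_1\neq\mu_1$ and $S(\la_0)\geq0$, both signs are $+$. In case (b), $\mu_0$
is a tail weight, and Lemma \ref{strings} and \eqref{rec-tail} give
$A_0=-[L(\mu_0)]$. So $S(\la_0)=[V(\mu_0)]+A_0=[L(\mu_1)]$. In both cases the
layers are as stated, and \eqref{ind} follows.

Let $k\ge1$. By \eqref{rec} and the induction hypothesis,
$A_k=\pm([L_{k-1}]+[L(\mu_k)])$. By Proposition \ref{sum} and (2),
$S(\la_k)=[L(\mu_k)]+[L(\mu_{k+1})]+A_k$. The summands of $L_{k-1}$ differ from
$L(\mu_k)$ and $L(\mu_{k+1})$, so the sign is $+$ again, and
\begin{equation}\label{Sk}
S(\la_k)=[L_{k-1}]+[L(\mu_{k+1})]+2[L(\mu_k)].
\end{equation}
Thus $m=[V(\la_k):L(\mu_k)]$ is $1$ or $2$, and
\[
[L_k]+[L_{k-1}]+(m-1)[L(\mu_k)]=[V(\la_k)]-[V(\mu_k)]
=(1-e^{-2x(\la_k)\delta})[V(\la_k)].
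\]
By \eqref{char} the right side is a finite sum of exponentials. Indeed, for
even $d$ we have $x(\la_k)\in\Z$. For odd $d$ we have $2x(\la_k)\in\Z$, and the
factor $1+e^{-\delta}$ reduces the denominator in \eqref{char} to
$1-e^{-\delta}$.

On the other hand, $L(\mu_k)$ embeds in $V(\mu_{k-1})$, by (2) and the case
$k=0$. So $f$ acts injectively on it, and it is infinite dimensional. Hence
$m=1$. Now \eqref{Sk} places $L(\mu_k)$ in the second layer and the other
factors in the first, and \eqref{ind} follows.
\end{proof}

\subsection{Indecomposability of the radical}

The next lemma does not depend on the preceding results.

\begin{lemma}\label{indec}
Let $\la\in P_0^+$. If $\rad V(\la)$ is the direct sum of two nonzero
submodules, then $x(\la)=0$.
\end{lemma}

\begin{proof}
Write $V=V(\la)$ and $\rad V=X\oplus Y$ with $X,Y\neq0$. The element $f$ is
central in $\fu^-$ and spans an ideal of $\fg_0\oplus\fu^-$, and
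\[
V/fV=\Lambda(\fg_{-1})\otimes L^0(\la).
\]
Every nonzero $(\fg_0\oplus\fu^-)$-submodule of this quotient meets the top
exterior degree $Z=\Lambda^d(\fg_{-1})\otimes L^0(\la)$. It then contains $Z$,
which is a simple $\fg_0$-module.

The vectors of $V/X$ killed by a power of $f$ form a $\fg$-submodule, since
$\operatorname{ad}f$ is nilpotent. This submodule has zero intersection with
the unique maximal submodule of $V/X$, which is isomorphic to $Y\neq0$.
Therefore it is zero, that is, $X\cap fV=fX$. Also $X\neq fX$, as one sees
from the top $h$-eigenspace of $X$. So the image of $X$ in $V/fV$ is nonzero,
and contains $Z$. The same holds for $Y$.

Choose $u\in X$ and $u'\in Y$, of $h$-eigenvalue $\la(h)-d$, with the same
nonzero image in $Z$. Then $u-u'=fv$, where $v$ has $h$-eigenvalue
$\la(h)-d+2$. We have $v\notin X\oplus Y$, for otherwise $u\in fX$. Any
$y\in\fu^-$ kills $Z$, so $yu\in X\cap fV=fX$, and likewise $yu'\in fY$. Since
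$fyv=yu-yu'$ and $f$ is injective, $yv\in X\oplus Y$.

The image $\bar v$ of $v$ in $L(\la)$ is therefore nonzero and killed by
$\fu^-$. So $L(\la)=U(\fp)\bar v$, and the eigenvalues of $h$ on $L(\la)$ run
from $\la(h)-d+2$ up to $\la(h)$. The eigenspaces are finite dimensional, so
$L(\la)$ is a finite dimensional $\mathfrak{sl}_2$-module. Its two extreme
eigenvalues then add up to zero. By \eqref{x}, this says that $2x(\la)=0$.
\end{proof}

\section{Proofs of the main theorems}

Throughout this section we abbreviate $V(\la)$, $V^i(\la)$, $V_i(\la)$ to $V$,
$V^i$, $V_i$.

\subsection{Proof of Theorem \ref{main-1}}\label{sect:rigid}

We show that the Jantzen filtration is both the radical and the socle
filtration. Its layers are semisimple by Theorem \ref{structure}, and $V^1$ is
the unique maximal submodule of $V$. If $V^1=0$ there is nothing to prove.
Otherwise $V_1\neq0$, and $V_1$ is both the radical and the socle of $V/V^2$.
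This settles the case $V^2=0$.

If $V^2\neq0$, then $\la=\la_k$ with $k\ge1$. So $V^2$ is simple, and $V^1$ is
indecomposable by Lemma \ref{indec}. In particular $V^1$ is not semisimple,
whence $\rad V^1=V^2$. A simple submodule $N\neq V^2$ of $V$ would lie in
$V^1$ and embed in the semisimple module $V_1$. Projecting $V_1$ onto its
image would then split $N$ off $V^1$, which is impossible. So $V^2$ is the
socle of $V$. \qed

\subsection{Vanishing on $\fu^-$-homology}

\begin{lemma}\label{zero}
For all $\la\in P_0^+$ and $i,j\ge0$, the map $H_j(V^{i+1})\to H_j(V^i)$ is
zero.
\end{lemma}

\begin{proof}
As $V$ is free over $U(\fu^-)$, we have $H_0(V)=L^0(\la)$ and $H_j(V)=0$ for
$j>0$. With \eqref{radical}, this proves the case $i=0$. It also shows that if
$C$ is a direct sum of parabolic Verma modules and $K\subset\rad C$ is a
submodule, then
\begin{equation}\label{shift}
H_0(C/K)\cong H_0(C),\qquad H_j(C/K)\cong H_{j-1}(K)\quad(j\ge1).
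\end{equation}
Applying this to tail weights, we get
\begin{equation}\label{H-tail}
H_j(L(\mu_k))\cong L^0(\mu_{k+j}),\qquad
H_j(L(\nu_k))\cong L^0(\nu_{k+j})\qquad(k\ge1).
\end{equation}

By Theorem \ref{structure}, only the case $i=1$, $\la=\la_k$ with $k\ge1$
remains. Let $M_k\subset V^1(\la_k)$ be the preimage of
$L_{k-1}\subset V_1(\la_k)$, and put $M_0=L(\nu_1)$. We claim that there are
exact sequences
\begin{equation}\label{syzygy}
0\to M_{k-1}\to C_{k-1}\to M_k\to0\qquad(k\ge1),
\end{equation}
in which $M_{k-1}$ lands in $\rad C_{k-1}$.

Let $L(\beta)$ be a summand of $L_{k-1}$, and let $N$ be its preimage in
$M_k$. By Theorem \ref{main-1}, $N$ is a nonsplit extension of $L(\beta)$ by
$L(\mu_k)$. Since $x(\beta)>x(\mu_k)$, its top $h$-eigenspace is $L^0(\beta)$,
and so $N$ is a quotient of $V(\beta)$. This gives a surjection
$C_{k-1}\to M_k$ with kernel inside the radical. By Theorem \ref{structure}
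the kernel has character $[M_{k-1}]$. For $k=1$ it is therefore isomorphic to
the simple module $M_0$. For $k\ge2$ it equals $M_{k-1}$, because a submodule
of the multiplicity free module $V(\la_{k-1})$ is determined by its character.
The claim is proved.

From \eqref{shift}--\eqref{syzygy} we obtain
\[
H_j(M_k)\cong
\begin{cases}
H_0(C_{k-1-j})&\text{if }j<k,\\
L^0(\nu_{j-k+1})&\text{if }j\ge k.
\end{cases}
\]
Neither module contains $L^0(\mu_{k+j})$. In the first, the highest weights
are among $\mu_0,\la_0,\la_1,\dots$. In the second,
$\nu_{j-k+1}\neq\mu_{j+k}$, by Lemma \ref{strings} in case (a) and because
$j-k+1\neq j+k$ in case (b). But $H_j(V^2)\cong L^0(\mu_{k+j})$ by
\eqref{H-tail}, and the map $H_j(V^2)\to H_j(V^1)$ factors through $H_j(M_k)$.
So it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main-2}}\label{sect:KL}

Fix $\nu\in P_0^+$ and put
\[
p(M)=\sum_{j\ge0}(-q)^j[H_j(M):L^0(\nu)].
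\]
By Lemma \ref{zero}, the long exact sequence of $V^{i+1}\subset V^i$ breaks
into short exact sequences
\[
0\to H_j(V^i)\to H_j(V_i)\to H_{j-1}(V^{i+1})\to0 .
\]
Hence $p(V_i)=p(V^i)-q\,p(V^{i+1})$. Since the layers are semisimple,
\[
\sum_\mu J_{\la\mu}(q)\,p_{\mu\nu}(q)=\sum_{i\ge0}q^ip(V_i)
=\sum_{i\ge0}\bigl(q^ip(V^i)-q^{i+1}p(V^{i+1})\bigr)=p(V(\la)).
\]
This is $1$ if $\nu=\la$ and $0$ otherwise. So $(J_{\la\mu}(q))$ is the
inverse of $(p_{\la\mu}(q))$. \qed

\section{Comments on orthosymplectic Lie superalgebras}

The proofs use nothing about $\fg$ beyond Section \ref{sect:prelim}. That
section applies equally to $\mathfrak{osp}_{m|2}$ with $m\ge3$, where
$\fs=\mathfrak{so}_m$, $E=\C^m$, $\Omega=\{\pm\es_i\}$ and $d=m$; properties
(R1) and (R2) are again evident. Theorems \ref{main-1}, \ref{main-2} and
\ref{structure} therefore hold for these superalgebras with the same proofs.
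This recovers \cite[Theorem 8.1]{SZ2} for $m\ge3$ without the structure theory
of \cite{SZ3}.

We make no claim about $\mathfrak{osp}_{m|2n}$ with $n>1$. There a weight may
have several orthogonal atypical roots, and $\fg_{-2}$ is no longer one
dimensional, so the proofs of Lemmas \ref{roots} and \ref{indec} do not apply.

\end{document}
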